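\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\step}[2]{\par\bigskip\noindent{\bf Step #1.} #2\par\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of the dimension estimate]{Rigidity of the dimension estimate under non-negative holomorphic sectional curvature}
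\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Deng, Hao and Li proved two rigidity theorems for the dimension of the space of holomorphic functions of polynomial growth, assuming non-negative bisectional curvature. They asked whether non-negative holomorphic sectional curvature suffices. We show that it does for their gap theorem. We also find the optimal dimension which forces the manifold to split off $\C^{n-1}$, and classify the manifolds with the second largest dimension. Their biholomorphic rigidity theorem remains true for growth degrees $d\leq n/\phi$ and becomes false for $d\geq\phi n+2$, where $n\geq2$ is the complex dimension and $\phi$ is the golden ratio.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Yau's uniformization conjecture predicts that $\C^{n}$ is the only non-compact complex manifold carrying a complete K\"ahler metric of positive holomorphic bisectional curvature. The case of maximal volume growth is due to Liu \cite{Liu19} and Lee-Tam \cite{LT20}, and a proof in general has been announced in \cite{OAI26}. The conjecture has motivated a detailed study of the following spaces. All manifolds in this paper are connected.

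\begin{definition}
Let $(M,\omega)$ be a complete K\"ahler manifold and $r$ be the distance from a fixed point. For $d\geq0$, we denote by $\O_{d}(M)$ the space of holomorphic functions $f$ such that $|f|\leq C(1+r)^{d}$ for some constant $C$.
\end{definition}

Write $H(v)=R(v,\ov{v},v,\ov{v})$. The holomorphic sectional curvature is non-negative when $H\geq0$. This is much weaker than non-negativity of the bisectional curvature $R(u,\ov{u},v,\ov{v})$; for instance, it does not give a sign to the Ricci curvature. From now on $d\geq1$ is an integer, and $\cong$ stands for a biholomorphic isometry. Set
\[
\begin{aligned}
N_{1}&=\binom{n+d}{d}, & N_{2}&=\binom{n+d-1}{n}+\binom{n+d-2}{d},\\
N_{3}&=\binom{n+d-1}{d},\quad & N_{4}&=\binom{n+d-1}{n}+\binom{n+d-3}{d}.
\end{aligned}
\]
Thus $N_{1}=\dim\O_{d}(\C^{n})$, $N_{2}=N_{1}-\binom{n+d-2}{d-1}$ and $N_{3}=\dim\O_{d}(\C^{n-1})$.

Under non-negative bisectional curvature, the sharp bound for $\dim\O_{d}(M)$ was obtained by Ni \cite{Ni04} for maximal volume growth, and by Chen-Fu-Yin-Zhu \cite{CFYZ06} in general. Liu showed that $H\geq0$ is enough.

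\begin{theorem}[Liu \cite{Liu16}]\label{Liu dimension}
Let $(M,\omega)$ be a complete $n$-dimensional K\"ahler manifold with $H\geq0$. Then $\dim\O_{d}(M)\leq N_{1}$, with equality only if $M\cong\C^{n}$.
\end{theorem}

For the bisectional curvature, the values below $N_{1}$ were studied in \cite{CDHL25}.

\begin{theorem}[Chu-Deng-Hao-Li \cite{CDHL25}]\label{CDHL}
Let $(M,\omega)$ be a complete $n$-dimensional K\"ahler manifold with non-negative bisectional curvature.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] If $\dim\O_{d}(M)\geq N_{2}+1$ for some $d$, then $M\cong\C^{n}$.
\item[(ii)] If $\dim\O_{d}(M)\geq N_{3}+1$ for some $d$, then $M$ is biholomorphic to $\C^{n}$.
\end{enumerate}
\end{theorem}

Both thresholds are optimal, and Shi \cite{Shi25} has given a second proof of (i). These proofs rest on splitting and uniformization theorems for the bisectional curvature. Questions 6.1 and 6.3 of \cite{CDHL25} ask whether (i) and (ii) hold when only $H\geq0$ is assumed. We answer both questions.

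\subsection{First rigidity}

The answer to the first one is affirmative.

\begin{theorem}[First Rigidity]\label{first rigidity}
Let $(M,\omega)$ be a complete $n$-dimensional K\"ahler manifold with $H\geq0$. If $\dim\O_{d}(M)\geq N_{2}+1$ for some integer $d\geq1$, then $M\cong\C^{n}$.
\end{theorem}

The metric is still strongly constrained in a range of dimensions below this threshold.

\begin{theorem}[Splitting]\label{splitting}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n\geq2$ with $H\geq0$. If
\[
\dim\O_{d}(M)\geq N_{4}+1
\]
for some integer $d\geq1$, then $M\cong\C^{n-1}\times\Sigma$, where $\Sigma$ is a complete Riemann surface with Gauss curvature $K\geq0$.
\end{theorem}

For simply-connected manifolds with non-negative bisectional curvature, this follows from \cite[Theorem 3.1]{CDHL25}, which gives a threshold for splitting off $\C^{k}$ for every $k$. Theorem \ref{splitting} is optimal in two senses. The number $N_{4}$ cannot be lowered for any $n$ and $d$, and the corresponding statement for $k=n-2$ is false under $H\geq0$ for every $n\geq3$ (see Section \ref{examples}).

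Since $N_{2}>N_{4}$, we can describe all manifolds with the second largest dimension.

\begin{corollary}\label{second largest}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n\geq2$ with $H\geq0$, and let $d\geq2$. Then $\dim\O_{d}(M)=N_{2}$ if and only if $M\cong\C^{n-1}\times\Sigma$, where $\Sigma$ is biholomorphic to $\C$ and $0<\int_{\Sigma}K\leq2\pi/d$.
\end{corollary}

\subsection{Second rigidity}

The answer to the other question depends on the ratio $d/n$. Put $\phi=(1+\sqrt{5})/2$.

\begin{theorem}[Second Rigidity]\label{second rigidity}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n\geq2$ with $H\geq0$. If $\dim\O_{d}(M)\geq\max(N_{3},N_{4})+1$ for some integer $d\geq1$, then $M$ is biholomorphic to $\C^{n}$. In particular, the condition $\dim\O_{d}(M)\geq N_{3}+1$ suffices whenever
\begin{equation}\label{range}
(d-1)(n+d-2)\leq n(n-1),
\end{equation}
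and hence whenever $d\leq2$ or $d\leq n/\phi$.
\end{theorem}

In the range \eqref{range} the threshold is optimal, by the example $\C^{n-1}\times\mathbb{CP}^{1}$ of \cite{CDHL25}. Some restriction on $d$ is necessary.

\begin{theorem}\label{counterexample}
For every $n\geq2$, the blow-up $M$ of $\C^{n}$ along $\C^{n-2}$ has a complete K\"ahler metric with $H\geq0$ such that $\dim\O_{d}(M)\geq N_{1}/4$ for all $d$, and
\[
\dim\O_{d}(M)\geq N_{3}+1 \ \ \text{for all $d\geq\phi n+2$}.
\]
\end{theorem}

We do not determine the optimal threshold for the second rigidity outside the range \eqref{range}.

\medskip

Our starting point is Liu's proof of the equality case of Theorem \ref{Liu dimension}, where a function whose vanishing order equals its degree produces a zero of $H$. Such a function need not split $M$ when $H\geq0$. We show that it still produces a totally geodesic flat complex line. The differentials of all such functions become parallel along this line after division by a power of the parameter, which leads to Theorem \ref{first rigidity}. For Theorem \ref{splitting}, one line bundle over the flat line may remain curved. Jacobi fields show that its degree is an integer when the line passes through a generic point, and this turns out to be incompatible with the dimension assumption.

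Section \ref{preliminaries} contains the notation and the results we quote. Theorem \ref{first rigidity} is proved in Section \ref{first rigidity section}. Theorems \ref{splitting} and \ref{second rigidity} and Corollary \ref{second largest} are proved in Section \ref{splitting section}. The examples, including Theorem \ref{counterexample}, are in Section \ref{examples}, and Section \ref{questions} lists what remains open.

\section{Preliminaries}\label{preliminaries}

Until the end of Section \ref{splitting section}, $(M,\omega)$ is a complete $n$-dimensional K\"ahler manifold with $H\geq0$. We identify $(T_{p}M,J)$ with $T_{p}^{1,0}M$. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in the first variable.

\subsection{Definitions}

If a holomorphic function, or a holomorphic section of a line bundle, $f$ vanishes to order at least $k$ at $x$, then its Taylor term of degree $k$ is a well-defined homogeneous polynomial $T_{x}^{k}f$ on $T_{x}M$. We write $\|T_{x}^{k}f\|$ for the maximum of its modulus on the unit sphere.

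\begin{definition}[Extremal Functions]
For an integer $k\geq1$, put
\[
W_{k}(p)=\{f\in\O_{k}(M):\ord_{p}f\geq k\},
\]
and write $\sigma_{f}=T_{p}^{k}f$ for $f\in W_{k}(p)$. We call $f_{1},\ldots,f_{m}\in W_{d}(p)$ independent at $p$ if the map $(\sigma_{f_{1}},\ldots,\sigma_{f_{m}}):T_{p}M\to\C^{m}$ has generic rank $m$.
\end{definition}

\begin{definition}[Nullity Space]
$\Nul_{p}=\{v\in T_{p}M:R(v,\cdot,\cdot,\cdot)=0\}$.
\end{definition}

\begin{definition}[Flat Line]
A unit vector $v\in T_{p}M$ is a flat direction if the map $L:\C\to M$, $L(z)=\exp_{p}(zv)$, is holomorphic. We then call $L$ a flat line through $p$.
\end{definition}

For a flat line, $L'=\de L/\de z$ is a holomorphic section of $L^{*}TM$ which is parallel along the rays from $0$. Hence $L'$ is parallel, and $H(L')\equiv0$.

\subsection{Previous results}

Let $M_{f}(x,r)=\sup_{B_{r}(x)}|f|$. The following monotonicity formulas come from Liu's three circle theorem.

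\begin{theorem}[Liu {\cite[Section 2]{Liu16}}]\label{three circle}
Let $f$ be holomorphic on $M$, $x\in M$ and $k\geq0$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] If $\ord_{x}f\geq k$, then $r^{-k}M_{f}(x,r)$ is non-decreasing in $r$.
\item[(ii)] If $f\in\O_{k+\varepsilon}(M)$ for all $\varepsilon>0$, then $r^{-k}M_{f}(x,r)$ is non-increasing in $r$.
\end{enumerate}
\end{theorem}

Letting the radius tend to zero gives, for all $r>0$,
\begin{align}
\|T_{x}^{k}f\|&\leq r^{-k}M_{f}(x,r) &&\text{if $\ord_{x}f\geq k$},\label{Cauchy}\\
M_{f}(p,r)&=\|\sigma_{f}\|\,r^{k} &&\text{if $f\in W_{k}(p)$}.\label{equality}
\end{align}
In particular, $f\mapsto\sigma_{f}$ is injective on $W_{k}(p)$.

\begin{theorem}[Chen-Fu-Yin-Zhu {\cite[Section 3]{CFYZ06}}]\label{CFYZ}
Let $Y$ be a complete simply-connected K\"ahler manifold with non-negative bisectional curvature. If some non-zero $f\in\O_{k}(Y)$ vanishes to order $k\geq1$ at a point, then $Y\cong\C\times Y'$ for some $Y'$.
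\end{theorem}

For any complete K\"ahler manifold $Y$, the Cauchy estimates in $z\in\C^{k}$ give (see also \cite[Section 3.1]{CDHL25})
\begin{equation}\label{product}
\O_{d}(\C^{k}\times Y)=\bigoplus_{|\alpha|\leq d}z^{\alpha}\cdot\O_{d-|\alpha|}(Y).
\end{equation}

\subsection{Two algebraic lemmas}

\begin{lemma}\label{rank}
Let $1\leq m\leq n$. If $\dim\O_{d}(M)>\binom{n+d-1}{n}+\binom{m+d-2}{d}$, then for every $p\in M$ there are $f_{1},\ldots,f_{m}\in W_{d}(p)$ which are independent at $p$.
\end{lemma}

\begin{proof}
The space of $(d-1)$-jets at $p$ has dimension $\binom{n+d-1}{n}$, so $\dim W_{d}(p)>\binom{m+d-2}{d}$. Let $\Psi$ be the map on $T_{p}M$ whose components are the $\sigma_{f}$, with $f$ in a basis of $W_{d}(p)$. Choose $w$ with $\Psi(w)\neq0$ at which $d\Psi$ has its maximal rank $\rho$. By Euler's identity, $d\Psi_{w}(w)\neq0$. Hence there is a $\rho$-dimensional linear subspace $\Lambda\ni w$ on which $d\Psi_{w}$ is injective. By the constant rank theorem, $\Psi(\Lambda)$ contains the image of a neighborhood of $w$. So $f\mapsto\sigma_{f}|_{\Lambda}$ is injective, and $\dim W_{d}(p)\leq\binom{\rho+d-1}{d}$. This forces $\rho\geq m$.
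\end{proof}

\begin{lemma}\label{zeros of H}
Suppose that $v\in T_{p}M$ and $H(v)=0$. Then
\begin{equation}\label{second variation}
|R(X,\ov{v},X,\ov{v})|\leq2R(v,\ov{v},X,\ov{X}) \ \ \text{for all $X\in T_{p}M$}.
\end{equation}
If moreover $R(v,\ov{v},\cdot,\cdot)=0$, then $v\in\Nul_{p}$.
\end{lemma}

\begin{proof}
Since $v$ is a minimum point of $H$, for real $t$ we have
\[
H(v+tX)=t^{2}Q_{v}(X)+4t^{3}\,\mathrm{Re}\,R(v,\ov{X},X,\ov{X})+t^{4}H(X),
\]
where
\begin{equation}\label{Q}
Q_{v}(X)=4R(v,\ov{v},X,\ov{X})+2\,\mathrm{Re}\,R(X,\ov{v},X,\ov{v})\geq0.
\end{equation}
Replacing $X$ by $e^{i\theta}X$ gives \eqref{second variation}. If $R(v,\ov{v},\cdot,\cdot)=0$, then $Q_{v}=0$, so the cubic term vanishes too. Thus $R(v,\ov{X},X,\ov{X})=0$ for all $X$, and polarization gives $v\in\Nul_{p}$.
\end{proof}

\section{First rigidity}\label{first rigidity section}

\subsection{Existence of flat lines}

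\begin{proposition}\label{flat line}
For every non-zero $f\in W_{k}(p)$, there is a flat direction $v\in T_{p}M$ with $|\sigma_{f}(v)|=\|\sigma_{f}\|$.
\end{proposition}

\begin{proof}
Normalize $\|\sigma_{f}\|=1$, and let $r$ be the distance from $p$. By \eqref{equality}, $|f|\leq r^{k}$, and the closed subset
\[
Z=\{x\neq p:|f(x)|=r(x)^{k}\}
\]
of $M\setminus\{p\}$ meets the sphere $\{r=1\}$. Put $u=\frac{1}{k}\log|f|$. At each point of $Z$, the smooth function $e^{2u}$ touches $r^{2}$ from below. This cannot happen at a cut point, where the second difference quotients of $r^{2}$ are unbounded below \cite[Proposition 2.5]{CMS01}. So $h=\log r-u\geq0$ and $X=\nabla r$ are smooth near $Z=\{h=0\}$.

\step{1}{$Z$ is invariant under the flows of $X$ and $JX$.}

Apply the index inequality to the field $tJ\gamma'(t)$ along a minimal geodesic $\gamma$ from $p$. Since $H\geq0$, this gives $\nabla^{2}r(JX,JX)\leq1/r$, which is the comparison used in \cite{Liu16}. As $u$ is pluriharmonic near $Z$, we get
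\begin{equation}\label{supersolution}
\nabla^{2}h(X,X)+\nabla^{2}h(JX,JX)\leq0.
\end{equation}
The operator on the left is $X^{2}+(JX)^{2}$ plus a vector field. By Bony's strong maximum principle \cite[Th\'eor\`eme 3.1]{Bony69}, an integral curve of $X$ or $JX$ which meets $Z$ stays in $Z$. The sets $Z\cap\{a\leq r\leq b\}$ with $a>0$ are compact. Hence on $Z$ the flow of $JX$ exists for all time, and the flow of $X$ exists as long as $r>0$.

\step{2}{$\nabla_{JX}X=JX/r$ on $Z$.}

On $Z$ we have $\nabla^{2}h\geq0$, so \eqref{supersolution} puts $X$ and $JX$ in the kernel of $\nabla^{2}h$. The Hessian of $u$ anticommutes with $J$. Therefore
\[
\frac{1}{r}\nabla_{JX}X=\nabla_{JX}\nabla u=-J\nabla_{X}\nabla u=-J\nabla_{X}\nabla\log r=\frac{1}{r^{2}}JX.
\]

\step{3}{Construction of the line.}

Write an integral curve of $JX$ in $Z\cap\{r=1\}$ as $\exp_{p}v(\theta)$ with $|v(\theta)|=1$. By Step 1, $\gamma(t,\theta)=\exp_{p}(tv(\theta))$ lies in $Z$ and $\de_{t}\gamma=X$ for all $t>0$. The field $\de_{\theta}\gamma$ solves the linear equation $\nabla_{t}Y=\nabla_{Y}X$. By Step 2 so does $tJX$, and the two fields agree at $t=1$. Thus $\de_{\theta}\gamma=tJ\de_{t}\gamma$. Letting $t\to0$ gives $v(\theta)=e^{i\theta}v$, where $v=v(0)$. The same identity is then the Cauchy-Riemann equation for $L(z)=\exp_{p}(zv)$. Finally, $|f(L(z))|=|z|^{k}$ gives $|\sigma_{f}(v)|=1$.
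\end{proof}

Applying this to products of extremal functions, we obtain many flat lines.

\begin{lemma}\label{many lines}
Let $f_{1},\ldots,f_{m}\in W_{d}(p)$ be independent at $p$, and suppose that $\dim\Nul_{p}<m$. Put $\Phi=(\sigma_{f_{1}},\ldots,\sigma_{f_{m}})$. Let $S$ be the set of $w\in T_{p}M\setminus\Nul_{p}$ such that
\begin{itemize}\setlength{\itemsep}{1mm}
\item $d\Phi_{w}$ has rank $m$, and $v=w/|w|$ is a flat direction;
\item $|\sigma_{f}(v)|=\|\sigma_{f}\|$ for some $f$ which is a non-constant homogeneous polynomial in $f_{1},\ldots,f_{m}$.
\end{itemize}
Then $S$ has positive $2m$-dimensional Hausdorff measure, and every $w\in S$ is orthogonal to $\mathrm{Ker}\,d\Phi_{w}$.
\end{lemma}

\begin{proof}
If $w\in S$ and $f\in W_{k}(p)$ is as in the definition, then $w$ is a critical point of $\log|\sigma_{f}|-k\log|\cdot|$. Hence
\begin{equation}\label{critical}
\frac{(d\sigma_{f})_{w}}{\sigma_{f}(w)}=k\,\frac{\langle\cdot,w\rangle}{|w|^{2}},
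\end{equation}
which gives the last assertion.

The union of $\Phi(\Nul_{p})$ and the critical values of $\Phi$ is a constructible cone of measure zero in $\C^{m}$. So it lies in the zero set of a non-zero homogeneous polynomial $P$. Given $c\in\C^{m}\setminus\{0\}$, apply Proposition \ref{flat line} to
\[
f=P(f_{1},\ldots,f_{m})\sum_{j}c_{j}f_{j}\in W_{k}(p), \ \ k=d(1+\deg P).
\]
The resulting flat direction $v$ satisfies $P(\Phi(v))\neq0$ and $c\cdot\Phi(v)\neq0$. So $v$ has a complex multiple $w\in S$ with $c\cdot\Phi(w)=1$, and \eqref{critical} becomes
\[
c\cdot d\Phi_{w}=k\,\frac{\langle\cdot,w\rangle}{|w|^{2}}-\frac{d(P\circ\Phi)_{w}}{P(\Phi(w))}.
\]
On the open set $\{P\circ\Phi\neq0\}$, the map $d\Phi_{w}$ has a right inverse depending smoothly on $w$. The last equation therefore expresses $c$ as a fixed smooth function of $w$. This function maps a subset of $S$ onto $\C^{m}\setminus\{0\}$, so $S$ cannot have $2m$-dimensional measure zero.
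\end{proof}

\subsection{Parallel forms along flat lines}

\begin{lemma}\label{parallel}
Let $L(z)=\exp_{p}(zv)$ be a flat line and $f\in W_{d}(p)$. Then $df_{L(z)}=z^{d-1}e(z)$, where $e$ is a parallel section of $L^{*}T^{*}M$ with $e(0)=(d\sigma_{f})_{v}$.
\end{lemma}

\begin{proof}
The Taylor expansion of $f$ at $p$ shows that $e=z^{1-d}df_{L(z)}$ extends holomorphically across $0$ with the stated value. Applying \eqref{Cauchy} to $f-f(L(z))$ on $B_{|z|}(L(z))\subset B_{2|z|}(p)$, we see that $e$ is bounded. Let $e^{\sharp}$ be the vector dual to $e$. Then
\[
\de_{z}\de_{\ov{z}}|e|^{2}=|\nabla_{z}e|^{2}+R(L',\ov{L'},e^{\sharp},\ov{e^{\sharp}}).
\]
The last term is non-negative by \eqref{second variation}, since $H(L')=0$. A bounded subharmonic function on $\C$ is constant, so $\nabla_{z}e=0$.
\end{proof}

\begin{proposition}\label{flatness}
If $W_{d}(p)$ contains $n$ functions independent at $p$, then $\Nul_{p}=T_{p}M$.
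\end{proposition}

\begin{proof}
Otherwise Lemma \ref{many lines}, with $m=n$, gives a flat direction $v\notin\Nul_{p}$ at which $d\Phi$ is invertible. By Lemma \ref{parallel}, $L^{*}T^{*}M$ has a parallel frame, so $R(v,\ov{v},\cdot,\cdot)=0$. Then $v\in\Nul_{p}$ by Lemma \ref{zeros of H}, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{first rigidity}}

\begin{proof}[Proof of Theorem \ref{first rigidity}]
By Lemma \ref{rank} and Proposition \ref{flatness}, $M$ is flat, so its universal cover is $\C^{n}$. Let $f_{1},\ldots,f_{n}\in W_{d}(p)$ be independent at $p$, and let $a,b\in\C^{n}$ lie over $p$. The lifts $\ti{f}_{j}$ are polynomials of degree at most $d$ which vanish to order $d$ at $a$ and at $b$. So they are homogeneous both in $z-a$ and in $z-b$. Subtracting the two Euler identities gives
\begin{equation}\label{two centers}
\de_{b-a}\ti{f}_{j}\equiv0 \ \ \text{for all $j$}.
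\end{equation}
By independence, $a=b$. Hence the covering is trivial.
\end{proof}

\section{Splitting theorem and second rigidity}\label{splitting section}

The main step is to show that $\dim\Nul_{p}\geq n-1$ at generic points. This makes the bisectional curvature non-negative, so that Theorem \ref{CFYZ} becomes available.

\subsection{Generic points}

\begin{lemma}\label{Sard}
Almost every $p\in M$ has the following property. For each flat line $L$ through $p$ and each $X\in T_{p}M$, there is a holomorphic section $Y$ of $L^{*}TM$ with $Y(0)=X$ which is a Jacobi field along every geodesic $t\mapsto L(te^{i\theta})$.
\end{lemma}

\begin{proof}
Let $\pi:UM\to M$ be the unit tangent bundle. For $z=x+iy$, put
\[
\beta_{z}(v)=\de_{x}\exp(zv)+J\de_{y}\exp(zv)\in T_{\exp(zv)}M.
\]
Each $\beta_{z}$ is a smooth section of a vector bundle over $UM$, and their common zero set is the set $\mathcal{F}$ of flat directions. For $v\in\mathcal{F}$, let $\mathcal{T}_{v}\subset T_{v}UM$ be the common kernel of their differentials. Differentiating $\exp(zv)$ along $\dot{v}\in\mathcal{T}_{v}$ gives a section $Y$ of $L^{*}TM$ which is a Jacobi field on each ray, with $Y(0)=d\pi(\dot{v})$ and $\nabla_{x}Y+J\nabla_{y}Y=0$. So it suffices to show, for almost every $p$, that $d\pi(\mathcal{T}_{v})=T_{p}M$ for all $v\in\mathcal{F}$ over $p$.

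Let $\mathcal{F}_{k}$ be the set of $v\in\mathcal{F}$ for which $\mathcal{T}_{v}$ has real codimension $k$. Given $v\in\mathcal{F}_{k}$, choose $k$ real components of the sections $\beta_{z}$, in local frames, whose differentials at $v$ are independent. Near $v$ they define a smooth submanifold $V$ containing $\mathcal{F}$. By comparing dimensions, $T_{v'}V=\mathcal{T}_{v'}$ for all $v'\in\mathcal{F}_{k}\cap V$. Countably many such $V$ cover $\mathcal{F}_{k}$. Now apply Sard's theorem to each $\pi|_{V}$.
\end{proof}

\begin{lemma}\label{degree}
Let $L$ be a flat line through a point $p$ as in Lemma \ref{Sard}. Suppose that $L^{*}TM=N\oplus N^{\perp}$ is a parallel splitting, where $N^{\perp}$ is flat and $N$ is a complex line bundle which is not flat. If $j\geq1$ and a non-zero holomorphic section $s$ of $(N^{*})^{\otimes j}$ satisfies $|s|\leq C(1+|z|)^{b}$, then $b\geq j$.
\end{lemma}

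\begin{proof}
We have $R(L',\ov{L'},X,\ov{X})=\kappa|X^{N}|^{2}$, where $X^{N}$ is the component in $N$, and $\kappa\geq0$ by \eqref{second variation}. For a holomorphic frame $e$ of $N^{*}$, the measure $\mu=\frac{1}{2\pi}\Delta\log|e|\,dxdy$ is a positive constant multiple of $\kappa\,dxdy$. Let $a>0$ be its total mass. The subharmonic function $\log|s|$ has Riesz mass at least $ja$, so $ja\leq b$ by Jensen's formula. In particular $a<\infty$, and it suffices to prove that $a$ is an integer.

\step{1}{The growth of a frame of $N^{*}$.}

After multiplying $e$ by the exponential of an entire function, we may assume
\[
\log|e(z)|=\int_{\C}\log\frac{|z-\zeta|}{1+|\zeta|}\,d\mu(\zeta).
\]
This is at most $a\log(1+|z|)$, and its mean over $|z|=t$ is $(a+o(1))\log t$ as $t\to\infty$. It follows that
\begin{equation}\label{growth of e}
\frac{\log|e(te^{i\theta})|}{\log t}\to a \ \ \text{in $L^{1}(d\theta)$}.
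\end{equation}

\step{2}{The growth of a Jacobi field in $N$.}

Along a ray with tangent $v$, the quadratic form of the Jacobi operator is a universal linear combination of $R(v,\ov{v},X,\ov{X})$ and $\mathrm{Re}\,R(X,\ov{v},X,\ov{v})$. By \eqref{second variation}, its modulus is at most $C\kappa|X^{N}|^{2}$. So this symmetric operator vanishes on $N^{\perp}$, preserves $N$, and has norm at most $C\kappa$. Projecting a section from Lemma \ref{Sard} to $N$, we obtain a holomorphic section $Y$ of $N$ with $Y(0)\neq0$ which on each ray solves a real linear equation
\[
\nabla_{t}^{2}Y=A\,Y, \ \ |A|\leq C\kappa.
\]
Since $a<\infty$, the function $I(\theta)=\int_{0}^{\infty}(1+t)\kappa(te^{i\theta})\,dt$ is integrable. Gronwall's inequality, applied to $|Y|/(1+t)$, gives
\begin{equation}\label{Gronwall}
\log|Y(te^{i\theta})|\leq\log(1+t)+C+CI(\theta).
\end{equation}
Suppose $I(\theta)<\infty$, and use a parallel frame on the ray. By standard asymptotic integration, for each vector $\alpha$ the equation has solutions $\alpha+o(1)$ and $t\alpha+o(t)$. Such solutions span the solution space, so a non-zero solution has norm asymptotic to $c$ or to $ct$, with $c>0$. Hence
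\begin{equation}\label{growth of Y}
\lim_{t\to\infty}\frac{\log|Y(te^{i\theta})|}{\log t}\in\{0,1\} \ \ \text{for almost every $\theta$}.
\end{equation}

\step{3}{$a$ is an integer.}

The entire function $P=e(Y)$ is non-zero, and $|P|=|e||Y|$. By Step 1 and \eqref{Gronwall}, the mean of $\log^{+}|P|$ over $|z|=t$ is $O(\log t)$. So $P$ is a polynomial. Then \eqref{growth of e} and \eqref{growth of Y} give $\deg P-a\in\{0,1\}$.
\end{proof}

Fix $d$, and define
\[
\Xi_{q}=\{X\in T_{q}M:\de_{X}(T_{q}^{d}f)\equiv0 \ \text{for all $f\in W_{d}(q)$}\}.
\]
We call $p$ \emph{generic} if it is as in Lemma \ref{Sard} and both $\dim W_{d}(q)$ and $\dim\Xi_{q}$ are constant for $q$ near $p$. The spaces $W_{d}(q)$ are the kernels of a holomorphic bundle map on $M\times\O_{d}(M)$. Where they have constant dimension, the spaces $\Xi_{q}$ are the kernels of a holomorphic bundle map on $TM$. So generic points are dense, and near them $W_{d}$ and $\Xi$ are holomorphic vector bundles.

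Let $q\mapsto f_{q}$ be a local holomorphic section of $W_{d}$, and let $\dot{f}\in\O_{d}(M)$ be its derivative at $q$ in a direction $X$. In local coordinates, $f_{q}(x)=(T_{q}^{d}f_{q})(x-q)+O(|x-q|^{d+1})$. Differentiating in $q$ gives
\begin{equation}\label{moving the point}
\ord_{q}\dot{f}\geq d-1, \ \ T_{q}^{d-1}\dot{f}=-\de_{X}(T_{q}^{d}f_{q}).
\end{equation}

\begin{lemma}\label{vertex}
Let $p$ be generic, and let $f\in W_{k}(p)$ be a non-zero function which is a homogeneous polynomial in elements of $W_{d}(p)$. If $v$ is a unit vector with $|\sigma_{f}(v)|=\|\sigma_{f}\|$, then $R(v,\ov{v},X,\ov{X})\leq0$ for all $X\in\Xi_{p}$.
\end{lemma}

\begin{proof}
We may assume $X\neq0$. Extend $X$ to a local holomorphic section of $\Xi$, and let $D$ be a small integral disc through $p$. By \eqref{moving the point}, the derivative along $D$ of a section of $W_{d}$ lies again in $W_{d}$. So the subspace $W_{d}(q)\subset\O_{d}(M)$ does not depend on $q\in D$, and $f\in W_{k}(q)$ for all $q\in D$. By \eqref{equality},
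\[
\|T_{q}^{k}f\|=\lim_{r\to\infty}r^{-k}M_{f}(q,r)=\|\sigma_{f}\|.
\]
Choose a holomorphic section $V$ of $TM|_{D}$ with $V(p)=v$ and $\nabla V(p)=0$. Then $k\log|V|-\log|(T_{q}^{k}f)(V)|$ has a minimum at $p$, and its second term is harmonic near $p$. Hence $0\leq\de_{X}\de_{\ov{X}}\log|V|^{2}=-R(v,\ov{v},X,\ov{X})$ at $p$.
\end{proof}

\subsection{The nullity at a generic point}

\begin{proposition}\label{nullity}
Let $n\geq2$ and let $p$ be generic. If $f_{1},\ldots,f_{n-1}\in W_{d}(p)$ are independent at $p$, then $\dim\Nul_{p}\geq n-1$.
\end{proposition}

\begin{proof}
Suppose that $\dim\Nul_{p}\leq n-2$. Write $\sigma_{j}=\sigma_{f_{j}}$, and let $\Phi$ and $S$ be as in Lemma \ref{many lines} with $m=n-1$. Fix holomorphic coordinates $w$ centered at $p$. We use the same letter for the induced linear coordinates on $T_{p}M$, and write $dw=dw_{1}\wedge\cdots\wedge dw_{n}$. Define a homogeneous polynomial vector field $\xi$ on $T_{p}M$ by requiring
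\[
d\sigma_{1}\wedge\cdots\wedge d\sigma_{n-1}\wedge du=(\de_{\xi}u)\,dw
\]
for all holomorphic $u$. It is non-zero exactly where $d\Phi$ has rank $n-1$, and there it spans $\mathrm{Ker}\,d\Phi$. For a constant vector $X$, put
\begin{equation}\label{def of h}
h_{j,X}=\nabla^{2}\sigma_{j}(\xi,X)=-d\sigma_{j}(\de_{X}\xi),
\end{equation}
where $\nabla^{2}\sigma_{j}$ is the matrix of second derivatives. The second equality comes from differentiating $d\sigma_{j}(\xi)=0$. If non-zero, $h_{j,X}$ is homogeneous of degree $\delta=n(d-1)-1$. Our aim is to show that all $h_{j,X}$ vanish.

Let $w\in S$, $v=w/|w|$ and $L(z)=\exp_{p}(zv)$. By Lemma \ref{parallel}, $df_{j}=z^{d-1}e_{j}$ along $L$, where $e_{1},\ldots,e_{n-1}$ are parallel and linearly independent. Their common kernel is a parallel line bundle $N\subset L^{*}TM$ with fiber $\C\xi(w)$ at $0$, and $N^{\perp}$ is flat. Since $v\notin\Nul_{p}$, Lemma \ref{zeros of H} gives
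\begin{equation}\label{rank one}
R(w,\ov{w},\cdot,\cdot)\geq0 \ \text{has kernel exactly $\xi(w)^{\perp}$, for every $w\in S$}.
\end{equation}
In particular $N$ is not flat, and Lemma \ref{degree} applies to it.

\step{1}{If $h=h_{j,X}\not\equiv0$ and $w\in S$, then the lowest order term in the Taylor expansion of $h$ at $w$ is invariant under translation by $\C\xi(w)$.}

By homogeneity we may take $w=v$. By \eqref{moving the point}, there is $g\in\O_{d}(M)$ with $\ord_{p}g\geq d-1$ and $T_{p}^{d-1}g=\de_{X}\sigma_{j}$. The holomorphic $n$-form
\[
\Omega=df_{1}\wedge\cdots\wedge df_{n-1}\wedge dg
\]
vanishes to order $\delta$ at $p$, with $T_{p}^{\delta}\Omega=h\,dw$. Let $\ell\leq\delta$ be the minimum of $\ord_{L(z)}\Omega$ over $z\in\C$. Then $s(z)=T_{L(z)}^{\ell}\Omega$ is a non-zero holomorphic section of $L^{*}(K_{M}\otimes\mathrm{Sym}^{\ell}T^{*}M)$. Since $L(z)=zv+O(z^{2})$ in the coordinates,
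\[
\de^{\alpha}(\Omega/dw)(L(z))=z^{\delta-|\alpha|}\big(\de^{\alpha}h(v)+O(z)\big) \ \ \text{for $|\alpha|\leq\delta$}.
\]
Hence $h$ vanishes to order at least $\ell$ at $v$, the section $\hat{s}=z^{\ell-\delta}s$ is holomorphic on $\C$, and $\hat{s}(0)=(T_{v}^{\ell}h)\,dw$.

We claim that
\begin{equation}\label{linear growth}
|\hat{s}(z)|\leq C(1+|z|).
\end{equation}
Let $x=L(z)$ with $\rho=|z|\geq1$. The constants below do not depend on $z$. The functions $\varphi_{i}=z^{1-d}(f_{i}-f_{i}(x))$ satisfy $|\varphi_{i}|\leq C\rho$ on $B_{\rho}(x)$ and $d\varphi_{i}(x)=e_{i}(z)$. For $1\leq k\leq\ell+1$, we construct $g_{k}$, differing from $g$ by a polynomial in the $\varphi_{i}$, such that
\[
\ord_{x}g_{k}\geq k, \ \ M_{g_{k}}(x,\rho)\leq C\rho^{d}.
\]
Start with $g_{1}=g-g(x)$. Given $g_{k}$, put $\tau_{k}=T_{x}^{k}g_{k}$. Then $\|\tau_{k}\|\leq C\rho^{d-k}$ by \eqref{Cauchy}. Replacing $g$ by $g_{k}$ does not change $\Omega$, so
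\begin{equation}\label{Taylor of Omega}
T_{x}^{k-1}\Omega=z^{(n-1)(d-1)}\,e_{1}\wedge\cdots\wedge e_{n-1}\wedge d\tau_{k}.
\end{equation}
If $k\leq\ell$, the left side vanishes, so $\tau_{k}=G(e_{1},\ldots,e_{n-1})$ for a homogeneous polynomial $G$ of degree $k$. The Gram matrix of the $e_{i}$ is constant, so the coefficients of $G$ are $O(\rho^{d-k})$. We may therefore take $g_{k+1}=g_{k}-G(\varphi_{1},\ldots,\varphi_{n-1})$. For $k=\ell+1$, \eqref{Taylor of Omega} gives $|s(z)|\leq C\rho^{\delta+1-\ell}$, which is \eqref{linear growth}.

Identify $L^{*}K_{M}$ with $N^{*}$ by means of $e_{1}\wedge\cdots\wedge e_{n-1}$, and decompose
\[
\hat{s}=\sum_{|\alpha|\leq\ell}e_{1}^{\alpha_{1}}\cdots e_{n-1}^{\alpha_{n-1}}\otimes s_{\alpha}.
\]
Each $s_{\alpha}$ is a holomorphic section of $(N^{*})^{\otimes(\ell-|\alpha|+1)}$ of at most linear growth. By Lemma \ref{degree}, $s_{\alpha}\equiv0$ for $|\alpha|<\ell$. So $s_{\alpha}\not\equiv0$ for some $\alpha$ with $|\alpha|=\ell$. This $s_{\alpha}$ does not vanish at $0$, because otherwise $s_{\alpha}/z$ would be a bounded section of $N^{*}$, contrary to Lemma \ref{degree}. Hence $T_{v}^{\ell}h$ is a non-zero polynomial in $e_{1}(0),\ldots,e_{n-1}(0)$, all of which annihilate $\xi(v)$.

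\step{2}{$\nabla^{2}\sigma_{j}(\xi,\xi)=0$ and $\de_{\xi}\xi\in\C\xi$ at every point of $S$.}

By Euler's identity, $h_{j,w}(w)=(d-1)d\sigma_{j}(\xi)=0$ for all $w$. Fix $w\in S$, put $\nu=\xi(w)$, and differentiate this identity in the direction $\nu$:
\[
h_{j,\nu}(w)+(\de_{\nu}h_{j,X})(w)\big|_{X=w}=0.
\]
For $X=w$, the polynomial $h_{j,X}$ vanishes at $w$, so its differential there is either zero or its lowest order term. By Step 1, the second summand vanishes. Thus $h_{j,\nu}(w)=0$ for all $j$, and both assertions follow from \eqref{def of h}.

\step{3}{There are a vector $\nu\neq0$ and an open subset $\Gamma$ of the hyperplane $\nu^{\perp}$ such that $\xi\in\C\nu$ on $\Gamma$ and $S\cap\Gamma$ has positive measure in $\Gamma$.}

By Lemma \ref{many lines}, $S$ lies in the zero set of the real-analytic function $\psi(w)=\langle w,\xi(w)\rangle$. We have
\[
d\psi_{w}(X)=\langle X,\xi\rangle+\langle w,\de_{X}\xi\rangle.
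\]
At $w\in S$, Step 2 gives $d\psi_{w}(t\xi)=t|\xi|^{2}$ for $t\in\C$. So near $w$, the set $\{\psi=0\}$ is a real-analytic submanifold of real dimension $2n-2$. Its tangent space at $w$ is
\[
\{X+c(X)\xi:X\in\xi^{\perp}\}, \ \ c(X)=-\langle w,\de_{X}\xi\rangle/|\xi|^{2}.
\]
Cover $S$ by countably many connected pieces of this kind, on which $\xi\neq0$. By Lemma \ref{many lines}, $S$ has positive measure in one of them, say $\Gamma$. Since $H=0$ on $S$, analyticity gives $H=0$ on $\Gamma$.

Let $w\in S\cap\Gamma$. The non-negative form $Q_{w}$ in \eqref{Q} is half the Hessian of $H$ at $w$, so it vanishes on $T_{w}\Gamma$. By \eqref{second variation} and \eqref{rank one}, it also vanishes on $\xi^{\perp}$, while $Q_{w}(\xi)+Q_{w}(i\xi)>0$. Thus $T_{w}\Gamma+\xi^{\perp}\neq T_{p}M$, which means that $c:\xi^{\perp}\to\C$ is not surjective. But $c$ is conjugate linear, so $c=0$.

We have shown that $T_{w}\Gamma=\xi(w)^{\perp}$ on $S\cap\Gamma$, and by analyticity this holds on all of $\Gamma$. Hence $\Gamma$ is a complex hypersurface, and its normal line depends anti-holomorphically on the point. The normal line is $\C\xi$, which also depends holomorphically on the point. So it is a constant line $\C\nu$. Finally, $\psi=0$ gives $\Gamma\subset\nu^{\perp}$.

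\step{4}{$\de_{\nu}\sigma_{j}\equiv0$ for all $j$.}

By Step 3, $\de_{\nu}\sigma_{j}=0$ on $\nu^{\perp}$. So $\de_{X}\de_{\nu}\sigma_{j}=0$ on $\nu^{\perp}$ for $X\in\nu^{\perp}$. By Step 2, $\de_{\nu}\de_{\nu}\sigma_{j}$ vanishes on $S\cap\Gamma$, and hence on $\nu^{\perp}$. Therefore every $h_{j,X}$ vanishes on $\Gamma$, and so is divisible by $\langle\cdot,\nu\rangle$. If $h_{j,X}\not\equiv0$, its lowest order term at a point of $S\cap\Gamma$ is also divisible by $\langle\cdot,\nu\rangle$, which contradicts Step 1. Hence all $h_{j,X}$ vanish identically. By \eqref{def of h}, $\de_{X}\xi\in\C\xi$ for all $X$ on the connected dense set $\{\xi\neq0\}$. So $\C\xi=\C\nu$ on this set, and the assertion follows.

\step{5}{The contradiction.}

If $\de_{\nu}\sigma_{f}\not\equiv0$ for some $f\in W_{d}(p)$, then $f_{1},\ldots,f_{n-1},f$ are independent at $p$. Proposition \ref{flatness} then gives $\Nul_{p}=T_{p}M$, which we have excluded. So $\nu\in\Xi_{p}$. By the definition of $S$ and Lemma \ref{vertex}, $R(w,\ov{w},\nu,\ov{\nu})\leq0$ for $w\in S$. This contradicts \eqref{rank one}.
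\end{proof}

\subsection{Proofs of Theorems \ref{splitting} and \ref{second rigidity}}

\begin{proof}[Proof of Theorem \ref{splitting}]
By Lemma \ref{rank}, at every $p$ there are independent functions $f_{1},\ldots,f_{n-1}\in W_{d}(p)$. If $p$ is generic, Proposition \ref{nullity} gives a unit vector $\nu$ with $\nu^{\perp}\subset\Nul_{p}$. Then
\[
R(u,\ov{u},v,\ov{v})=H(\nu)\,|\langle u,\nu\rangle|^{2}\,|\langle v,\nu\rangle|^{2}\geq0.
\]
Generic points are dense, so the bisectional curvature of $M$ is non-negative.

Write the universal cover as $\ti{M}\cong\C^{k}\times Y$ with $k$ maximal. Let $p\in M$ be arbitrary, and let $(a,y)$ lie over $p$. By \eqref{product}, each lift $\ti{f}_{j}$ is a sum of terms $(z-a)^{\alpha}u_{\alpha}$ with $u_{\alpha}\in\O_{d-|\alpha|}(Y)$, and necessarily $\ord_{y}u_{\alpha}\geq d-|\alpha|$. By Theorem \ref{CFYZ} and the maximality of $k$, $u_{\alpha}=0$ for $|\alpha|<d$. For $|\alpha|=d$, $u_{\alpha}$ is bounded and hence constant. So the $\ti{f}_{j}$ are homogeneous polynomials in $z-a$, and independence gives $k\geq n-1$. Moreover, \eqref{two centers} holds whenever $(b,y')$ is another point over $p$.

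\bigskip
\noindent
{\bf Case 1.} $k=n-1$.
\medskip

Here \eqref{two centers} gives $b=a$. So every deck transformation preserves the coordinates $z$. Being an isometry, it preserves their gradients as well, and therefore acts only on the factor $Y$. Thus $M\cong\C^{n-1}\times(Y/\pi_{1}(M))$.

\bigskip
\noindent
{\bf Case 2.} $k=n$.
\medskip

Here \eqref{two centers} shows that each orbit of the deck group lies in an affine complex line. Let $\gamma(z)=Az+c$ be a non-trivial deck transformation, where $A$ is unitary. For any $z$, put $\eta=\gamma(z)-z$. Then $A\eta=\gamma^{2}(z)-\gamma(z)\in\C\eta$. Since $\gamma$ has no fixed point, $\eta$ is not in the image of $A-1$. So the eigenvalue is $1$, that is, $(A-1)\eta=0$. As $z$ is arbitrary, $(A-1)^{2}=0$, and hence $A=1$. Thus the deck group consists of translations along a single complex line, and again $M\cong\C^{n-1}\times\Sigma$.

\medskip

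In both cases, $H\geq0$ gives $K\geq0$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second rigidity}]
By Theorem \ref{splitting}, $M\cong\C^{n-1}\times\Sigma$. Since $\dim\O_{d}(M)>N_{3}$, \eqref{product} shows that $\Sigma$ has a non-constant holomorphic function of polynomial growth. So $\Sigma$ is neither compact nor a flat cylinder. Every other complete Riemann surface with $K\geq0$ is biholomorphic to $\C$. This proves the first assertion. By Pascal's rule,
\[
N_{3}-N_{4}=\binom{n+d-3}{d-1}-\binom{n+d-2}{n}=\binom{n+d-3}{d-1}\left(1-\frac{(d-1)(n+d-2)}{n(n-1)}\right).
\]
So \eqref{range} is equivalent to $N_{3}\geq N_{4}$. It clearly holds for $d\leq2$. For $d\leq n/\phi$ we have $d-1\leq(n-1)/\phi$ and $n+d\leq\phi n$, so it holds again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{second largest}]
For $n,d\geq2$ we have $N_{2}>\max(N_{3},N_{4})$. By the last proof, either condition in the corollary implies $M\cong\C^{n-1}\times\Sigma$, where $\Sigma$ is a plane with coordinate $z_{n}$. Put $\lambda=1-\frac{1}{2\pi}\int_{\Sigma}K\in[0,1]$. By Li-Tam \cite{LT91}, the distance on $\Sigma$ satisfies $\log r/\log|z_{n}|\to\lambda$ as $z_{n}\to\infty$. With Theorem \ref{three circle} (ii), this shows that $\O_{j}(\Sigma)$ consists of the polynomials of degree at most $\lambda j$. By \eqref{product}, $\O_{d}(M)$ is spanned by the monomials $z^{\alpha}$ with
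\[
|\alpha|\leq d, \ \ \alpha_{n}\leq\lambda(d-\alpha_{1}-\cdots-\alpha_{n-1}).
\]
If $\lambda=1$, there are $N_{1}$ of them. If $\lambda<1$, those of degree $d$ are the $\binom{n+d-2}{d}$ monomials not involving $z_{n}$. In that case the dimension equals $N_{2}$ exactly when all monomials of degree at most $d-1$ occur, that is, when $\lambda d\geq d-1$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Optimality of $N_{4}$}

Following \cite[Section 5]{CDHL25}, let $\C_{\lambda}$ be the plane with the positively curved metric $(1+|z|^{2})^{\lambda-1}|dz|^{2}$, where $1-1/d<\lambda<1$. Its distance function grows like $|z|^{\lambda}$. Let $M=\C^{n-2}\times\C_{\lambda}\times\C_{\lambda}$. By the Cauchy estimates, $\O_{d}(M)$ is spanned by the monomials with
\[
\alpha_{1}+\cdots+\alpha_{n-2}+\lambda^{-1}(\alpha_{n-1}+\alpha_{n})\leq d.
\]
These are all monomials of degree at most $d-1$, together with those of degree $d$ in $z_{1},\ldots,z_{n-2}$. So $\dim\O_{d}(M)=N_{4}$, while $M$ does not split off $\C^{n-1}$. In particular, the condition $\dim\O_{d}(M)\geq N_{3}+1$ forces this splitting exactly in the range \eqref{range}.

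\subsection{Two K\"ahler quotients}

For $b=1,2$, let $X_{b}$ be the K\"ahler quotient
\[
X_{b}=\{(x,y)\in\C^{2}\times\C^{b}:|x|^{2}-|y|^{2}=1\}/S^{1}, \ \ t\cdot(x,y)=(tx,t^{-1}y).
\]
As a complex manifold, $X_{b}=\{x\neq0\}/\C^{*}$ is the total space of $\O(-1)^{\oplus b}$ over $\mathbb{CP}^{1}$. In particular, $X_{1}$ is the blow-up of $\C^{2}$ at a point. It is known that such quotients of flat space have $H\geq0$; see Zhang \cite[Theorem 3.1]{Zhang26}, who traces this to a formula of Kobayashi. Other complete metrics with $H\geq0$ on line bundles over $\mathbb{CP}^{1}$ appear in \cite{CH23}. What we need in addition is the growth of the holomorphic functions.

\begin{proposition}\label{quotient}
The manifold $X_{b}$ is complete, has $H\geq0$, and satisfies
\[
\dim\O_{d}(X_{b})=\sum_{0\leq2k\leq d}(k+1)^{b}.
\]
\end{proposition}

\begin{proof}
The level set is closed and the action is free, so $X_{b}$ is complete. The second fundamental form $\mathrm{II}$ of the level set is a multiple of the real part of a Hermitian form. So a horizontal unit vector $u$ satisfies $\mathrm{II}(Ju,Ju)=\mathrm{II}(u,u)$ and $\mathrm{II}(u,Ju)=0$. By the Gauss equation, the plane spanned by $u$ and $Ju$ has curvature $\mathrm{II}(u,u)^{2}\geq0$. O'Neill's formula then gives $H\geq0$.

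The distance from the compact set $\{y=0\}$ lies between $|y|$ and $\sqrt{2}|y|$. The upper bound comes from the path $s\mapsto(\sqrt{1+s^{2}}\,x/|x|,\,sy/|y|)$. By Hartogs' theorem, a holomorphic function $f$ on $X_{b}$ is a series $\sum_{k}f_{k}(x,y)$, where $f_{k}$ is a polynomial of bidegree $(k,k)$. A non-zero $f_{k}$ grows exactly with order $2k$. The $f_{k}$ are the Fourier components of $f$ under the isometric action $y\mapsto e^{i\theta}y$. Hence $f\in\O_{d}(X_{b})$ if and only if $f_{k}=0$ for $2k>d$. For $b=1,2$, the polynomials of bidegree $(k,k)$ form a space of dimension $(k+1)^{b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Take $M=\C^{n-2}\times X_{1}$ and put $c_{j}=\dim\O_{j}(M)$, with $c_{j}=0$ for $j<0$. By \eqref{product} and Proposition \ref{quotient},
\[
F(t)=\sum_{j\geq0}c_{j}t^{j}=\frac{1}{(1-t)^{n-1}(1-t^{2})^{2}}.
\]
From $(1+t)^{2}F=(1-t)^{-n-1}$ we get $N_{1}=c_{d}+2c_{d-1}+c_{d-2}\leq4c_{d}$. Next, the identities
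\[
(1+t-t^{2}-t^{3})F=(1-t)^{-n}, \ \ (1-t^{2})F'=\big(n-1+(n+3)t\big)F
\]
give
\[
c_{d}-N_{3}=c_{d-2}+c_{d-3}-c_{d-1}, \ \ (d-1)c_{d-1}=(n-1)c_{d-2}+(n+d)c_{d-3}.
\]
Combining them,
\[
(d-1)(c_{d}-N_{3})=(d-n)c_{d-2}-(n+1)c_{d-3}.
\]
The ratio of the $k$-th coefficient of $(1-t)^{1-n}$ to the previous one is $(n-2+k)/k$, which is non-increasing in $k$. Since $(1-t^{2})^{-2}$ has non-negative coefficients, it follows that $jc_{j}\geq(n-2+j)c_{j-1}$. So for $d\geq\phi n+2$, we have $c_{d}>N_{3}$ provided that
\[
(d-n)(n+d-4)-(n+1)(d-2)=d^{2}-(n+5)d-n^{2}+6n+2
\]
is positive. This quadratic equals $(4-\phi)n-4>0$ at $d=\phi n+2$, and it is increasing from there on.
\end{proof}

For instance, $\dim\O_{4}(X_{1})=6>5=\dim\O_{4}(\C)$, although $X_{1}$ contains a compact curve.

\begin{remark}
Let $n\geq3$ and $M=\C^{n-3}\times X_{2}$. Then $M$ is simply-connected, has $H\geq0$, and
\[
\dim\O_{2}(M)=\binom{n-1}{2}+4=\dim\O_{1}(\C^{n})+\binom{n-2}{2}+1.
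\]
Under non-negative bisectional curvature, this dimension would force a factor $\C^{n-2}$ by \cite[Theorem 3.1]{CDHL25}. There is no such factor, because $\dim\O_{1}(M)=n-2$. Moreover, $\dim\O_{2}(X_{2})=5$ exceeds the dimension of the space of $1$-jets, so $W_{2}(p)\neq0$ at every point of $X_{2}$. Thus Theorem \ref{CFYZ} fails under $H\geq0$, even when its hypothesis holds at all points.
\end{remark}

\section{Further questions}\label{questions}

For $n\geq2$, let $N_{*}$ be the largest value of $\dim\O_{d}(M)$ among complete $n$-dimensional K\"ahler manifolds with $H\geq0$ which are not biholomorphic to $\C^{n}$. We have shown that
\[
\max\big(N_{3},\,\dim\O_{d}(\C^{n-2}\times X_{1})\big)\leq N_{*}\leq\max(N_{3},N_{4}).
\]
In particular, $N_{*}=N_{3}$ in the range \eqref{range}, and $N_{*}>N_{3}$ for $d\geq\phi n+2$.

\begin{question}
For which degrees between these two ranges is $N_{*}=N_{3}$?
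\end{question}

\begin{question}
Is the lower bound for $N_{*}$ an equality? In particular, does $N_{*}/N_{1}$ tend to $1/4$ as $d\to\infty$?
\end{question}

\end{document}
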